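\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\graph{\mathop{\rm {graph}}\nolimits}
\def\Ker{\mathop{\rm {Ker}}\nolimits}

\begin{document}
\title[Exotic systems of four subspaces]{Exotic systems of four subspaces
from the backward shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Enomoto and Watatani proved that a separable Hilbert space of infinite
dimension carries uncountably many indecomposable systems of four
subspaces which are exotic, that is, which do not come from closed
operators. We give a short proof: the graphs of $0$, $I$, $-I$ and $rB$,
where $B$ is the backward shift and $r>1$, form such systems.
The only tool is the family of eigenvectors of $B$. It also gives short
proofs for their original examples and for their theorem on the values of
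the defect.

\medskip\par\noindent
AMS SUBJECT CLASSIFICATION: 46C07, 47A15, 47B37, 16G20.
\end{abstract}

\section{Introduction}

The indecomposable systems of four subspaces of a finite-dimensional
space are known from the work of Gelfand and Ponomarev \cite{GP}.
Enomoto and Watatani \cite{EW1} took up the same question for Hilbert
spaces. There, an operator $T$ on a Hilbert space $K$ gives the system
\[
(K\oplus K;\ K\oplus 0,\ 0\oplus K,\ \graph T,\ \graph I),
\]
which is indecomposable exactly when $T$ is strongly irreducible. Systems
of this kind, and more generally those built from a pair of closed
operators, are called closed operator systems. Their main theorem
\cite[Theorem 10.6]{EW1} says that uncountably many indecomposable
systems are {\it exotic}: they are isomorphic to no closed operator
system, in whatever order the four subspaces are listed.

The examples in \cite{EW1} are made by adding one dimension to the graph
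of a $2\times 2$ operator matrix. Three inductions on the columns of
infinite matrices determine the idempotent endomorphisms, and a fourth
separates the isomorphism classes. The sequel \cite{EW2} obtains further
exotic systems from larger matrices of weighted shifts, by a longer
computation of the same kind. We know of no other proof of the theorem.

In this note we show that no enlargement of a graph is needed. Think of
$K\oplus 0$, $\graph I$ and $0\oplus K$ as the subspaces of slope $0$, $1$
and $\infty$. The graph of an operator meets the subspace of slope
$\lambda$ non-trivially when $\lambda$ is an eigenvalue, and $\infty$ is
never an eigenvalue. But any three slopes serve equally well to reduce
the endomorphisms to the commutant of the operator. So we take three {\it
finite} slopes, all of which are eigenvalues:
\[
(\ell^2\oplus \ell^2;\ \graph 0,\ \graph I,\ \graph (-I),\ \graph (rB)),
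\qquad r>1,
\]
where $B$ is the backward shift. The last subspace meets each of the
other three, so the system is exotic. No non-trivial idempotent commutes
with $B$, so it is indecomposable. The spectral radius recovers $r$.
Sections 2 and 3 give the details, and contain the whole proof.

The last two sections are not needed for the main theorem. In section 4
we apply the eigenvectors of $B$ to the original examples and recover
\cite[Theorems 10.2, 10.3 and Proposition 10.5]{EW1} without induction.
In section 5 we recover the other existence theorem of \cite{EW1}, that
the defect of an indecomposable system takes every value in
$\frac13\mathbb Z$. The proof in \cite{EW1} uses block matrices and the
Kleinecke--Shirokov theorem. We use the operator $(2B+I)^n$ instead.

The ingredients are old. The criteria in Lemma \ref{lemma:criteria} and
the passage from endomorphisms to a commutant are from \cite{EW1}. The
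strong irreducibility of the shift is classical, see \cite{JW}. Studying
a commutant through a holomorphic family of eigenvectors is a standard
method, see Shields--Wallen \cite{SW} and Cowen--Douglas \cite{CD}, and
much more than we need in section 5 is known about commutants of analytic
Toeplitz operators \cite{DW,C}. A change of slopes is the familiar change
of basis in a pencil, which is applied to Hilbert space operators in
\cite[Section 3]{EW3}. What we add is the observation that this change
already produces exotic systems, together with the short arguments of
sections 4 and 5. No result of these papers is assumed below.

\section{systems of four subspaces}

Hilbert spaces are complex and separable, and subspaces are closed.
Operators are bounded unless they are called closed. We follow the
terminology of \cite{EW1}.

A {\it system} $\mathcal S=(H;E_1,E_2,E_3,E_4)$ consists of a Hilbert
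space $H$ and four subspaces. A {\it homomorphism} from $\mathcal S$ to
$\mathcal S'=(H';E_1',E_2',E_3',E_4')$ is an operator $V:H\to H'$ with
$V(E_i)\subset E_i'$ for all $i$. It is an {\it isomorphism} if it is
invertible and $V(E_i)=E_i'$ for all $i$. Direct sums are formed
componentwise. A non-zero system is {\it indecomposable} if it is not
isomorphic to the direct sum of two non-zero systems.

\bigskip
\noindent
{\bf Definition.} A {\it closed operator system} is a system with
$H=K_1\oplus K_2$, $E_1=K_1\oplus 0$, $E_2=0\oplus K_2$ and
\[
E_3=\{(x,Tx) ; x\in D(T)\},\qquad E_4=\{(Sy,y) ; y\in D(S)\},
\]
where $T:K_1\supset D(T)\to K_2$ and $S:K_2\supset D(S)\to K_1$ are closed
operators, not necessarily densely defined. A system is {\it exotic} if
no permutation of its subspaces makes it isomorphic to a closed operator
system.

\begin{lemma}
Let $\mathcal S$ be a non-zero system.
\begin{enumerate}
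\item If $0$ and $I$ are its only idempotent endomorphisms, then
$\mathcal S$ is indecomposable.
\item If one of its subspaces has non-zero intersection with each of the
other three, then $\mathcal S$ is exotic.
\end{enumerate}
\label{lemma:criteria}
\end{lemma}
\begin{proof}
(1) An isomorphism $V$ onto a direct sum of two non-zero systems would
give the non-trivial idempotent endomorphism $V^{-1}(I\oplus 0)V$.

(2) The hypothesis is preserved by isomorphisms and permutations. It
fails for a closed operator system, where $E_1\cap E_4=E_2\cap E_3=0$.
\end{proof}

\section{exotic indecomposable systems}

Let $L=\ell^2$ with standard basis $e_0,e_1,\dots$, and let $B$ be the
backward shift, $B(x_0,x_1,\dots)=(x_1,x_2,\dots)$. Its norm and its
spectral radius are $1$. For $|w|<1$ we have
\[
\Ker (B-wI)=\mathbb C k_w, \qquad k_w=(1,w,w^2,\dots).
\]

\bigskip
\noindent
{\bf Exotic examples.} For an operator $T$ on $L$, put
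\[
\mathcal G_T=(L\oplus L;\ \graph 0,\ \graph I,\ \graph (-I),\ \graph T).
\]
Our examples are the systems $\mathcal G_{rB}$ with $r>1$.

\begin{lemma}
Every homomorphism $V:\mathcal G_T\to\mathcal G_{T'}$ has the form
$V=U\oplus U$ with $UT=T'U$.
\label{lemma:hom}
\end{lemma}
\begin{proof}
Write $V=\begin{pmatrix} U&X\\ Y&W\end{pmatrix}$. That $V$ preserves
$\graph(\lambda I)$ means $Y+\lambda W=\lambda U+\lambda^2X$. This holds
for $\lambda=0,1,-1$, so $X=Y=0$ and $W=U$. Then
$V(x,Tx)=(Ux,UTx)$ lies in $\graph T'$ for all $x$, that is, $UT=T'U$.
\end{proof}

\begin{lemma}
\begin{enumerate}
\item An operator $A$ from $L$ to a Hilbert space with $Ak_w=0$ for
uncountably many $w$ is zero.
\item An idempotent $P$ on $L$ with $Pk_w\in\mathbb Ck_w$ for uncountably
many $w$ is $0$ or $I$.
\end{enumerate}
\label{lemma:shift}
\end{lemma}
\begin{proof}
(1) For any $y$, the function $(Ak_w|y)=\sum_n (Ae_n|y)w^n$ is holomorphic
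in the unit disc and has uncountably many zeros. Hence all its
coefficients vanish.

(2) For each such $w$, either $Pk_w=0$ or $(I-P)k_w=0$. One of the two
cases occurs uncountably often, and (1) applies.
\end{proof}

\begin{thm}
The systems $\mathcal G_{rB}$, $r>1$, are indecomposable, exotic and
pairwise non-isomorphic. In particular, a separable infinite-dimensional
Hilbert space carries uncountably many isomorphism classes of exotic
indecomposable systems of four subspaces.
\label{thm:main}
\end{thm}
\begin{proof}
By Lemma \ref{lemma:hom}, an idempotent endomorphism of $\mathcal G_{rB}$
is $P\oplus P$ for an idempotent $P$ commuting with $B$. Such a $P$
preserves every eigenspace $\mathbb Ck_w$, so it is $0$ or $I$ by Lemma
\ref{lemma:shift}. Thus $\mathcal G_{rB}$ is indecomposable by Lemma
\ref{lemma:criteria}(1).

For $\lambda=0,1,-1$, the non-zero vector
$(k_{\lambda/r},\lambda k_{\lambda/r})$ lies in both $\graph(\lambda I)$
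and $\graph(rB)$. Thus $\mathcal G_{rB}$ is exotic by Lemma
\ref{lemma:criteria}(2).

If $\mathcal G_{rB}\cong\mathcal G_{sB}$, then $rB$ and $sB$ are similar
by Lemma \ref{lemma:hom}. Their spectral radii are then equal, so $r=s$.
\end{proof}

\section{the examples of Enomoto and Watatani}

Let $K=L\oplus L$ and $\gamma\in\mathbb C$ with $|\gamma|\geq 1$. The
system of \cite[Section 10]{EW1} is
$\mathcal S_\gamma=(K\oplus K;K\oplus 0,0\oplus K,E_3^\gamma,\graph I)$,
where
\begin{align*}
E_3^\gamma
&=\graph\begin{pmatrix}\gamma B&I\\0&B^*\end{pmatrix}
+\mathbb C(0,0,0,e_0)\\
&=\{(x_1,x_2,y_1,y_2) ;\ y_1=\gamma Bx_1+x_2,\ By_2=x_2\}.
\end{align*}
In place of eigenspaces we use
\[
N_\gamma(\lambda)=\{x\in K ; (x,\lambda x)\in E_3^\gamma\},
\qquad \lambda\in\mathbb C.
\]
A homomorphism $\mathcal S_\beta\to\mathcal S_\gamma$ preserves
$K\oplus0$, $0\oplus K$ and $\graph I$, so it is of the form $U\oplus U$.
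It follows that $U(N_\beta(\lambda))\subset N_\gamma(\lambda)$ for all
$\lambda$.

Note that $B-wI$ is onto for $|w|<1$, because $(B-wI)B^*=I-wB^*$ is
invertible.

\begin{lemma}
\begin{enumerate}
\item If $|\lambda|<1$, then
$N_\gamma(\lambda)=\mathbb C(k_{\lambda/\gamma},0)$.
\item If $1<|\lambda|<|\gamma|$, then $\dim N_\gamma(\lambda)=2$.
\item If $|\lambda|>|\gamma|$ and $w=1/\lambda$, then
$N_\gamma(\lambda)=\mathbb Cv_w$, where
\[
v_w=\Bigl(\frac{w}{1-\gamma w^2}\,k_w,\ k_w\Bigr).
\]
\end{enumerate}
\label{lemma:eigenspaces}
\end{lemma}
\begin{proof}
The equations of $N_\gamma(\lambda)$ are $\lambda Bx_2=x_2$ and
$(\lambda I-\gamma B)x_1=x_2$. The first says that $x_2=0$ if
$|\lambda|<1$, and that $x_2\in\mathbb Ck_{1/\lambda}$ if $|\lambda|>1$.
If $|\lambda|<|\gamma|$, then $\lambda I-\gamma B$ is onto with kernel
$\mathbb Ck_{\lambda/\gamma}$, which gives (1) and (2). If
$|\lambda|>|\gamma|$, then it is invertible and multiplies $k_w$ by
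$(1-\gamma w^2)/w$, which gives (3).
\end{proof}

\begin{thm}
The system $\mathcal S_\gamma$ is indecomposable for $|\gamma|\geq1$ and
exotic for $|\gamma|>1$. If $1\leq|\gamma|<|\beta|$, then
$\mathcal S_\beta$ and $\mathcal S_\gamma$ are not isomorphic.
\end{thm}
\begin{proof}
Let $U\oplus U$ be an idempotent endomorphism. For $0<|w|<1/|\gamma|$,
Lemma \ref{lemma:eigenspaces} shows that $U$ either kills or fixes
$(k_w,0)$, and likewise $v_w$. Replacing $U$ by $I-U$ if necessary, we may
assume that $U$ kills uncountably many $(k_w,0)$. By Lemma
\ref{lemma:shift}(1) it kills $L\oplus0$. Hence $U(0,k_w)=Uv_w$ is $0$ or
$v_w$.

Suppose that $U(0,k_w)=v_w$ for uncountably many of these $w$. Write
$U^*(e_0,0)=(a,b)$ and take inner products with $(e_0,0)$. For these $w$
we get
\[
\sum_{n\geq 0}\overline{b_n}\,w^n=\frac{w}{1-\gamma w^2}
=\sum_{j\geq0}\gamma^jw^{2j+1}.
\]
Both series converge for $|w|<1/|\gamma|$, so
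$\overline{b_{2j+1}}=\gamma^j$ for all $j$. As in \cite{EW1}, this is
impossible, since $b\in\ell^2$ and $|\gamma|\geq1$. Therefore $U$ kills
uncountably many $(0,k_w)$, and hence $0\oplus L$. Thus $U=0$, and
$\mathcal S_\gamma$ is indecomposable.

If $|\gamma|>1$, then $E_3^\gamma$ meets the other three subspaces in the
vectors $(e_0,0,0,0)$, $(0,0,0,e_0)$ and
$(k_{1/\gamma},0,k_{1/\gamma},0)$. So $\mathcal S_\gamma$ is exotic.

Finally, for $|\gamma|<|\lambda|<|\beta|$ we have
$\dim N_\beta(\lambda)=2$ and $\dim N_\gamma(\lambda)=1$. So no
homomorphism $\mathcal S_\beta\to\mathcal S_\gamma$ is injective.
\end{proof}

\section{values of the defect}

\noindent
{\bf Definition} (\cite{EW1}). A system is {\it quasi-Fredholm} if all the
dimensions in the sum
\[
\rho(\mathcal S)=\frac13\sum_{1\leq i<j\leq4}
\bigl(\dim(E_i\cap E_j)-\dim(E_i+E_j)^\perp\bigr)
\]
are finite. The number $\rho(\mathcal S)\in\frac13\mathbb Z$ is then its
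{\it defect}.

\bigskip
The graphs of two operators $T$ and $T'$ intersect in a copy of
$\Ker(T-T')$. Since $(\graph T)^\perp=\{(-T^*y,y) ; y\in L\}$, their
orthogonal complements intersect in a copy of $\Ker(T-T')^*$. Hence, if
$T+I$ and $T-I$ are invertible and $\Ker T$, $\Ker T^*$ are
finite-dimensional, then $\mathcal G_T$ is quasi-Fredholm and
\[
\rho(\mathcal G_T)=\tfrac13(\dim\Ker T-\dim\Ker T^*).
\]
We can now prove \cite[Theorem 11.6 and Corollary 11.7]{EW1}.

\begin{thm}
Every element of $\frac13\mathbb Z$ is the defect of uncountably many
pairwise non-isomorphic indecomposable systems of four subspaces.
\end{thm}
\begin{proof}
Let $n\geq1$ and $A=(2B+I)^n$. For $0<t<1$ we have
\[
A-(2t+1)^nI=2(B-tI)\prod_{\omega^n=1,\ \omega\neq1}
\bigl(2B+(1-(2t+1)\omega)I\bigr).
\]
For each $\omega$ in the product, $|1-3\omega|>2=\|2B\|$. So for all $t$
close to $1$ the product is invertible, and $\mathbb Ck_t$ is an
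eigenspace of $A$. By Lemma \ref{lemma:shift}(2), only the idempotents $0$
and $I$ commute with $A$. Taking adjoints gives the same for $A^*$.

Since $2B+I$ is onto with one-dimensional kernel, $A$ is onto with
$n$-dimensional kernel. Let $0<c<3^{-n}$, so that $\|cA\|<1$. By Lemmas
\ref{lemma:criteria}(1) and \ref{lemma:hom} and the formula above,
$\mathcal G_{cA}$ and $\mathcal G_{cA^*}$ are indecomposable with defects
$n/3$ and $-n/3$. The spectral radius of $A$ is non-zero, as $Ae_0=e_0$.
Hence in each of the two families different values of $c$ give
non-similar operators, and so non-isomorphic systems.

For defect $0$, take $\mathcal G_T$ with $T=B+cI$ and $c>2$. These
operators have the same commutant as $B$ and distinct spectra, and $T$,
$T+I$, $T-I$ are invertible.
\end{proof}

\end{document}
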